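# Deterministic Codes Do Not Achieve the Capacity of Causal Adversarial Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deterministic codes for binary channels in which a causal (online) adversary erases or flips a fraction $p$ of the transmitted bits. The capacities of these channels are known, but the codes that attain them use private randomness at the encoder, and it has remained open whether this randomness is needed under the average error criterion. We show that it is, in both models and for every $p>0$ at which the capacity is positive. Our converse holds even if the adversary sees the codeword with a sublinear delay. We also construct deterministic codes that meet the converse exactly if the Gilbert–Varshamov bound is asymptotically tight. For erasures with $p\le 3/7$, where the capacity is $1-2p$, the best deterministic rate lies unconditionally between $1-2.17p$ and $1-2.05p$.

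## I. Introduction

A causal adversary may corrupt a fraction $p$ of the symbols of a codeword, and must decide on each symbol before seeing the later ones. It lies between an oblivious adversary, which sees nothing, and an omniscient one, which sees the whole codeword. Against oblivious erasures or bit flips, deterministic codes attain the capacity of the corresponding memoryless channel under the average error criterion [1]. Against an omniscient adversary, the problem is the classical one of minimum distance.

Upper bounds for causal bit flips were proved by Langberg, Jaggi and Dey [2] and by Dey, Jaggi, Langberg and Sarwate [3]. Bassily and Smith [4] treated causal erasures. Chen, Jaggi and Langberg [5] then showed that the bounds of [3] and [4] are tight; see [6] for general channels and [7] for a survey. Their encoder is stochastic: it draws fresh private random bits throughout the transmission.

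Much less is known about deterministic encoders. Haviv and Langberg [8] showed that they beat the Gilbert–Varshamov (GV) bound for bit flips when $h(2p)<1/2$. Dey, Jaggi, Langberg and Sarwate [9] considered an erasing adversary delayed by one symbol, and proved that stochastic codes attain $1-p$ while deterministic codes cannot exceed $1-2p$. Since $1-2p$ is exactly the capacity without delay, this leaves the causal case undecided. As far as we know, it has not been settled whether deterministic codes achieve the causal capacity in either model.

We prove that they do not. Our upper bound is strictly below capacity for every nontrivial $p$, and the ratio of the two tends to zero as $p$ approaches the point where the capacity vanishes. The bound holds for every sublinear delay, so it also strengthens the converse of [9]. We complement it with a lower bound of the same form, which beats the GV bound for every nontrivial $p$.

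The converse resembles an argument of Moeini, Dalai and Guillén i Fàbregas [10], who showed that the expurgated exponent is not universally attainable. They assemble one output word, symbol by symbol, from two codewords, and deduce that every code fails on one of two channels. Their word is exponentially unlikely, so it limits only an error exponent. We arrange the codewords in matched pairs, so that the assembled words carry constant probability. One of our two channels then defeats every code whose prefixes do not reveal the message, and the other defeats every code whose prefixes do.

Several ingredients are older. Confusing two codewords through a common output goes back to [11], and adding random noise before doing so is the babble-and-push attack of [3]. Adversaries that act in two phases appear in [8], and [9] exploits the prefix structure of deterministic codes. The counting for our second channel resembles the shortening bound of [12]. Our construction borrows from [4], [5] the idea of list decoding a prefix and resolving the list with a suffix.

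We do not obtain an unconditional formula for the deterministic capacity. Our two bounds differ only in that one contains the optimal rate–distance function of binary codes and the other contains its GV estimate. Remark 3 shows that this classical problem cannot be avoided.

Section II fixes the model and recalls the results we use. Section III proves the converse, and Section IV shows that it lies below capacity. Section V gives the code construction.

## II. Preliminaries

Logarithms are to base 2, $h$ is the binary entropy function, $d_{\mathrm h}$ is Hamming distance, and $[n]=\{1,\dots,n\}$.

We treat two models together. To *corrupt* a bit means to replace it by the symbol $\mathsf e$ in the erasure model, and to complement it in the bit-flip model. Set $c=1$ for erasures and $c=2$ for bit flips. Throughout,

$$0<p<\frac1{2c},\qquad \lambda\triangleq 2cp\in(0,1).$$

Let $w(\boldsymbol x,\boldsymbol y)$ be the number of corruptions that turn $\boldsymbol x$ into $\boldsymbol y$, with $w=\infty$ if this is impossible. In both models,

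$$w(\boldsymbol x,\boldsymbol y)\le b\ \text{ and }\ w(\bar{\boldsymbol x},\boldsymbol y)\le b\quad\Longrightarrow\quad d_{\mathrm h}(\boldsymbol x,\bar{\boldsymbol x})\le cb. \tag{1}$$

A channel $W$ of blocklength $n$ is *admissible with delay* $\Delta\ge0$ if it always corrupts at most $pn$ positions, and its decision whether to corrupt position $i$ depends only on its own random coins and on $x_1,\dots,x_{i-\Delta}$. The causal case is $\Delta=0$.

A deterministic code $(f,\phi)$ with $M$ messages has codewords $\boldsymbol x_m=f(m)\in\{0,1\}^n$, a decoder $\phi$, and rate $\frac1n\log M$. A stochastic encoder may also use random bits known to neither the channel nor the decoder. We write $p_e(W,f,\phi)$ for the error probability averaged over equiprobable messages.

**Definition 1.** A rate $R$ is *achievable* if there are codes of arbitrarily large blocklength and rate at least $R$ for which $\sup_W p_e(W,f,\phi)\to0$, the supremum being over admissible channels with $\Delta=0$. The supremum of achievable rates is denoted by $C(p)$ for stochastic encoders and by $C_{\det}(p)$ for deterministic encoders.

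**Theorem 1** ([5], with converses from [3], [4]). *In the erasure model, $C(p)=1-2p$. In the bit-flip model,*

$$C(p)=\min_{0\le q\le p}\ \frac{1-4p}{1-4q}\,\big(1-h(q)\big). \tag{2}$$

In [3], [5], the right side of (2) is written as the minimum of $\sigma\big(1-h(\bar p/\sigma)\big)$ over $0\le\bar p\le p$, where $\sigma=1-4(p-\bar p)$. The substitution $q=\bar p/\sigma$ gives (2).

For real $d\ge0$, let $A(\ell,d)$ be the largest size of a binary code of length $\ell$ in which all distances exceed $d$. The rate–distance function is

$$R^*(\delta)\triangleq\limsup_{\ell\to\infty}\frac1\ell\log A(\ell,\delta\ell),\qquad 0\le\delta\le\tfrac12 .$$

We use the Plotkin, Elias and first linear programming bounds [13, Ch. 17], [14]:

$$A(\ell,d)\le\frac{2d}{2d-\ell}\qquad\text{if } 2d>\ell, \tag{3}$$

$$R^*(\delta)\le R_{\mathrm E}(\delta)\triangleq 1-h\Big(\tfrac12-\tfrac12\sqrt{1-2\delta}\Big), \tag{4}$$

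$$R^*(\delta)\le h\Big(\tfrac12-\sqrt{\delta(1-\delta)}\Big). \tag{5}$$

The GV bound states that $R^*(\delta)\ge R_{\mathrm{GV}}(\delta)\triangleq1-h(\delta)$.

Let $\Gamma(q)$ be the capacity of the memoryless channel that corrupts each bit with probability $q$. Thus $\Gamma(q)=1-q$ for erasures and $\Gamma(q)=1-h(q)$ for bit flips, when $q\le1/c$. We set $\Gamma(q)=0$ for $q>1/c$. For a nonincreasing function $\rho$ on $[0,\frac12]$, define

$$F(p,\rho)\triangleq\inf_{0\le\alpha\le p}\left\{(1-\lambda)\,\Gamma\Big(\frac{\alpha}{1-\lambda}\Big)+\lambda\,\rho\Big(\frac12-\frac{\alpha}{2p}\Big)\right\}. \tag{6}$$

Here the adversary spends $\alpha n$ corruptions blindly on the first $(1-\lambda)n$ positions, and spends the rest on the last $\lambda n$ positions with full knowledge of the codeword. The infimum may be restricted to $\alpha\le(1-\lambda)/c$, because beyond that point the first term is zero and the second is nondecreasing.

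The question of this paper is whether $C_{\det}(p)=C(p)$. We answer it by proving that

$$F(p,R_{\mathrm{GV}})\ \le\ C_{\det}(p)\ \le\ F(p,R^*)\ <\ C(p).$$

## III. A Converse for Deterministic Codes

In this section, we associate two admissible channels with each deterministic code and show that, at rates above $F(p,R^*)$, the code fails on at least one of them. Both are instances of a single construction, which we describe first. The delay is any $\Delta=\Delta_n=o(n)$.

Fix a code $(f,\phi)$ with $M$ messages. Let $P_t$ be the number of distinct prefixes of length $t$ among its codewords.

For binary words $\boldsymbol s,\bar{\boldsymbol s}$ of equal length, define a word $\kappa(\boldsymbol s,\bar{\boldsymbol s})$ as follows. Where the two words agree, copy their common symbol. Where they disagree, write $\mathsf e$ in the erasure model. In the bit-flip model, copy alternately from the two words at these positions, starting with the lexicographically smaller word. Then $\kappa$ is symmetric in its arguments, and

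$$w\big(\boldsymbol s,\kappa(\boldsymbol s,\bar{\boldsymbol s})\big)\le\big\lceil d_{\mathrm h}(\boldsymbol s,\bar{\boldsymbol s})/c\big\rceil. \tag{7}$$

### A. A channel built from matched pairs

Choose $t\le n$, and put $t'=\min\{t+\Delta,n\}$ and $\ell=n-t'$. Choose a nonempty family $\mathcal S$ of subsets of $[t']$, each of size at most $a$, and a number $d\ge0$ such that

$$a+\big\lceil\lfloor d\rfloor/c\big\rceil\le pn. \tag{8}$$

Let $\boldsymbol s_m$ consist of the last $\ell$ symbols of $\boldsymbol x_m$. For $S\in\mathcal S$, let $\boldsymbol z_{m,S}$ consist of the first $t'$ symbols of $\boldsymbol x_m$, corrupted on $S$. For fixed $m$, different sets $S$ give different words. Put

$$N\triangleq\frac{\big|\{\boldsymbol z_{m,S}:m\in[M],\ S\in\mathcal S\}\big|}{|\mathcal S|}.$$

Select one representative message for each prefix of length $t$. For each word $\boldsymbol z$, let $\mathcal L(\boldsymbol z)$ be the set of representatives $m$ with $\boldsymbol z_{m,S}=\boldsymbol z$ for some $S\in\mathcal S$. Within $\mathcal L(\boldsymbol z)$, fix a maximal collection of disjoint pairs $\{m,\bar m\}$ with $d_{\mathrm h}(\boldsymbol s_m,\boldsymbol s_{\bar m})\le d$. By maximality, the suffixes of the unmatched messages are at mutual distances greater than $d$. Hence at most $A(\ell,d)$ messages of $\mathcal L(\boldsymbol z)$ are unmatched.

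The channel $V$ acts as follows.

1. It draws $S$ uniformly from $\mathcal S$ and corrupts the positions in $S$.
2. From the first $t$ input symbols, it finds the representative $m$ with that prefix and computes $\boldsymbol z=\boldsymbol z_{m,S}$.
3. If $m$ has a partner $\bar m$ in $\mathcal L(\boldsymbol z)$, it corrupts those of the last $\ell$ positions that would turn $\boldsymbol s_m$ into $\kappa(\boldsymbol s_m,\boldsymbol s_{\bar m})$. If there is no such representative or partner, it does nothing more.

Step 3 affects only positions after $t+\Delta$ and uses only the first $t$ input symbols. By (7) and (8), the budget is respected for every input. So $V$ is admissible.

Consider a matched pair $\{m,\bar m\}$ in $\mathcal L(\boldsymbol z)$, with $\boldsymbol z=\boldsymbol z_{m,S}=\boldsymbol z_{\bar m,\bar S}$, and the word

$$\boldsymbol y^*=\big(\boldsymbol z,\ \kappa(\boldsymbol s_m,\boldsymbol s_{\bar m})\big).$$

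This word is received when $m$ is sent and $S$ is drawn. It is also received when $\bar m$ is sent and $\bar S$ is drawn. Each of these two events has probability $1/(M|\mathcal S|)$. If $\phi(\boldsymbol y^*)\ne m$, the first is an error, and otherwise the second is.

There are $P_t|\mathcal S|$ combinations $(m,S)$ in which $m$ is a representative. At most $N|\mathcal S|A(\ell,d)$ of them are unmatched, and at least half of the others are errors. Therefore,

$$p_e(V,f,\phi)\ \ge\ \frac{P_t-N\,A(\ell,d)}{2M}. \tag{9}$$

### B. The first channel

Fix $0<\varepsilon<\lambda$, and set

$$\tau=1-\lambda+\varepsilon,\quad T=\lceil\tau n\rceil,\quad \eta=\frac{\varepsilon}{24},\quad K=\frac2\varepsilon,\quad J=\Big\lceil\frac2\eta\Big\rceil .$$

Take $n$ large enough that $T+\Delta<n$ and $\max\{\Delta,1\}\le\eta n$. Choose integers $T=t_0\le t_1\le\dots\le t_J=n$ with $t_j-t_{j-1}\le\eta n$.

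For each $j\in[J]$, apply the construction with $t=t_j$, making the interval $I=\{t_{j-1}+1,\dots,t'\}$ useless to the receiver. For erasures, take $\mathcal S=\{I\}$. For bit flips, let $\mathcal S$ consist of all subsets of $I$. In both cases $N=P_{t_{j-1}}$.

Since $|I|\le2\eta n$, condition (8) holds with $d=c(p-3\eta)n$. Moreover, $\ell\le(\lambda-\varepsilon)n$ and $(\lambda-\varepsilon/2)n\le2d\le n$. The Plotkin bound (3) therefore gives $A(\ell,d)\le K$. Call the resulting channel $V_j$.

Let $W$ be the channel with the largest error probability among $V_1,\dots,V_J$ and the noiseless channel, and write $e=p_e(W,f,\phi)$. By (9),

$$P_{t_j}\le KP_{t_{j-1}}+2Me,\qquad j\in[J].$$

Iterating, and using $K\ge2$, gives $P_n\le K^J(P_T+2Me)$. On the noiseless channel at most $P_n$ messages are decoded correctly, so $P_n\ge M(1-e)$. Combining these inequalities yields

$$3\,p_e(W,f,\phi)\ \ge\ K^{-J}-\frac{P_T}{M}. \tag{10}$$

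The constant $K^{-J}$ depends only on $\varepsilon$. Thus, in a reliable code, the first $T$ symbols must identify a constant fraction of the messages.

### C. The second channel

Fix $0\le\alpha\le\min\{p,(1-\lambda)/c\}$, and put

$$\delta=\frac12-\frac\alpha{2p}=\frac{c(p-\alpha)}\lambda .$$

Apply the construction with $t=T$, $a=\lfloor\alpha n\rfloor$ and $d=\delta\ell$, and let $\mathcal S$ consist of all subsets of $[t']$ of size $a$. If $\delta=0$, condition (8) is immediate. If $\delta>0$, its left side is at most

$$\alpha n+\frac{\delta(\lambda-\varepsilon)n}{c}+1=pn-\frac{\delta\varepsilon n}{c}+1,$$

so (8) holds for large $n$. Call this channel $\widehat W$.

For erasures $N\le2^{t'-a}$, and for bit flips $N\le2^{t'}/\binom{t'}{a}$. Let $B_n$ be this upper bound multiplied by $A(\ell,\delta\ell)$. It does not depend on the code. Since $t'/n\to\tau$,

$$\limsup_{n\to\infty}\frac1n\log B_n\ \le\ \tau\,\Gamma\Big(\frac\alpha\tau\Big)+(1-\tau)R^*(\delta). \tag{11}$$

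By (9),

$$2\,p_e(\widehat W,f,\phi)\ \ge\ \frac{P_T}{M}-\frac{B_n}{M}. \tag{12}$$

### D. The dichotomy

Inequality (10) requires $P_T$ to be large, whereas (12) requires it to be small. Adding them eliminates $P_T$:

$$\max\big\{p_e(W,f,\phi),\ p_e(\widehat W,f,\phi)\big\}\ \ge\ \frac15\Big(K^{-J}-\frac{B_n}{M}\Big). \tag{13}$$

Let $R>F(p,R^*)$. Choose $\alpha$ so that the expression in (6), with $\rho=R^*$, is less than $R$. By continuity of $\Gamma$, we can then choose $\varepsilon$ so that the right side of (11) is less than $R$. For $M\ge2^{nR}$ the ratio $B_n/M$ tends to zero, and (13) gives the following theorem with $\gamma=K^{-J}/6$.

**Theorem 2.** *In either model, let $R>F(p,R^*)$ and $\Delta_n=o(n)$. There is $\gamma>0$ such that, for all large $n$, every deterministic code of rate at least $R$ has average error probability at least $\gamma$ on some admissible channel with delay $\Delta_n$. In particular, $C_{\det}(p)\le F(p,R^*)$.*

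**Remark 1.** Suppose that a stochastic encoder of rate at least $R>F(p,R^*)$ uses $k$ uniform private bits. Fixing these bits gives a deterministic code. The channel that defeats this code causes error probability at least $\gamma2^{-k}$ for the stochastic one. Hence a bounded number of random bits does not help, and at these rates the error exponent is at most the rate at which private randomness is consumed.

**Remark 2.** Determinism enters through (10). A stochastic encoder can keep its codeword unpredictable until the end, because its random bits need not be decoded. A deterministic encoder can withhold only message bits, and withholding them beyond time $T$ makes them undecodable.

## IV. The Gap to Capacity

We now compare Theorem 2 with Theorem 1.

Consider erasures first, so that $\lambda=2p$. Take $\alpha=2p\theta$ in (6), where $0<\theta\le\min\{\frac12,\frac{1-2p}{2p}\}$. This gives

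$$F(p,R^*)\le1-2p-2p\Big[\theta-R^*\big(\tfrac12-\theta\big)\Big]. \tag{14}$$

By (5),

$$R^*\big(\tfrac12-\theta\big)\le h\Big(\tfrac12-\sqrt{\tfrac14-\theta^2}\Big)\le h(2\theta^2). \tag{15}$$

Since $h(2\theta^2)=o(\theta)$, the bracket in (14) is positive for small $\theta$. Hence $F(p,R^*)<1-2p$. For $p\le8/17$ we may take $\theta=1/16$. The middle expression in (15) is then less than $0.0371$, so $F(p,R^*)\le1-2.05p$.

Next consider bit flips, so that $\lambda=4p$. Let $q$ attain the minimum in (2). We have $q>0$, because the function being minimized has slope $-\infty$ at zero. Take $\alpha=(1-4p)q$ in (6). The corresponding $\delta=\frac12-\frac{\alpha}{2p}$ satisfies

$$1-2\delta=\frac{(1-4p)q}{p},$$

and $0<q\le p$ implies $2q\le\delta<\frac12$. The expansion

$$R_{\mathrm E}(\delta)=\frac1{\ln2}\sum_{i\ge1}\frac{(1-2\delta)^i}{2i(2i-1)}$$

shows that $R_{\mathrm E}(\delta)/(1-2\delta)$ is decreasing in $\delta$. Also, $R_{\mathrm E}(2q)<1-h(q)$, because $\sqrt{1-4q}<1-2q$. Therefore, by (4),

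$$R^*(\delta)\le(1-2\delta)\frac{R_{\mathrm E}(2q)}{1-4q}<\frac{(1-4p)q}{p}\cdot\frac{1-h(q)}{1-4q}.$$

Substituting into (6), we obtain

$$F(p,R^*)<(1-4p)\big(1-h(q)\big)\Big(1+\frac{4q}{1-4q}\Big)=C(p).$$

Together with Theorem 2, these two calculations answer the main question.

**Theorem 3.** *Deterministic codes do not achieve the capacity of binary causal adversarial channels. That is, $C_{\det}(p)<C(p)$ for every $0<p<\frac12$ in the erasure model and for every $0<p<\frac14$ in the bit-flip model.*

**Remark 3.** The relative loss is unbounded. Let $\theta=1-\lambda\le\frac13$ and take $\alpha=\theta/c$ in (6). On the other hand, a code whose distances exceed $cpn$ resists every adversary, by (1). Hence

$$R^*\Big(\frac12-\frac\theta2\Big)\ \le\ C_{\det}(p)\ \le\ \lambda\,R^*\Big(\frac12-\frac\theta\lambda\Big). \tag{16}$$

By (15), $C_{\det}(p)=O(\theta^2\log\frac1\theta)$ as $\theta\to0$, whereas $C(p)$ is of order $\theta$. Moreover, (16) shows that $C_{\det}(p)=O(\theta^2)$ if and only if $R^*(\frac12-\theta)=O(\theta^2)$. An exact formula for $C_{\det}$ would therefore decide whether the GV bound has the correct order at low rates.

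## V. Deterministic Codes for Causal Channels

We show that the converse is achievable once $R^*$ is replaced by $R_{\mathrm{GV}}$. The encoder withholds a small part of the message until just before the last $\lambda n$ positions, which is as late as (10) permits.

Fix $0<R<F(p,R_{\mathrm{GV}})$ and let $\Delta=0$. For $0<\varepsilon<1-\lambda$ and integers $0\le a\le pn$, put

$$\ell=\lceil(\lambda+\varepsilon)n\rceil,\qquad t=n-\ell,\qquad \delta_a=\frac{c(pn-a)}{\ell}\le\frac{cp}{\lambda+\varepsilon}<\frac12 .$$

The quantity $\frac1n[t\,\Gamma(a/t)+\ell R_{\mathrm{GV}}(\delta_a)]$ is a uniformly continuous function of $(a/n,\ell/n)$ for $\ell/n$ near $\lambda$. At $\ell/n=\lambda$ it is the expression minimized in (6). We can therefore fix $\varepsilon$, and then $\beta>0$, such that for all large $n$ and all $a$,

$$t\,\Gamma(a/t)+\ell R_{\mathrm{GV}}(\delta_a)\ge n(R+2\beta),\qquad \ell R_{\mathrm{GV}}(\delta_a)\ge2\beta n. \tag{17}$$

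A message is a pair $(u,v)\in[U]\times[n]$, where $U=\lceil2^{nR}\rceil$. Its codeword is

$$f(u,v)=\big(\boldsymbol g(u),\ \boldsymbol s(u,v)\big),\qquad \boldsymbol g(u)\in\{0,1\}^t,\quad\boldsymbol s(u,v)\in\{0,1\}^\ell.$$

We single out two situations in which an error can occur.

- The index $u$ is *crowded* if $d_{\mathrm h}(\boldsymbol s(u,v),\boldsymbol s(u,v'))\le cpn$ for some $v\ne v'$.
- For an output word $\boldsymbol z$ of length $t$, the index $v$ is *exposed for* $(u,\boldsymbol z)$ if there is a message $(u',v')$ with $u'\ne u$ such that
$$a'\triangleq w(\boldsymbol g(u'),\boldsymbol z)\le pn\quad\text{and}\quad d_{\mathrm h}\big(\boldsymbol s(u,v),\boldsymbol s(u',v')\big)\le c(pn-a').$$

The next lemma, proved in the Appendix, shows that both can be made rare.

**Lemma 1.** *Let $k=\lceil4/\beta\rceil$. For all large $n$, there are maps $\boldsymbol g$ and $\boldsymbol s$ such that at most $U/n$ indices $u$ are crowded and, for every $(u,\boldsymbol z)$, fewer than $k$ indices $v$ are exposed.*

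Fix such maps. Let $\boldsymbol y$ be the received word and $\boldsymbol z$ its prefix of length $t$. Among the messages with $w(f(u',v'),\boldsymbol y)\le pn$, the decoder selects one that minimizes $w(\boldsymbol g(u'),\boldsymbol z)$.

Suppose that $(u,v)$ is sent and a different message $(u',v')$ is selected. The true message is among the candidates, so

$$a'=w(\boldsymbol g(u'),\boldsymbol z)\le w(\boldsymbol g(u),\boldsymbol z).$$

Each of the two suffixes can thus be turned into the received suffix with at most $pn-a'$ corruptions. By (1), their distance is at most $c(pn-a')$. If $u'=u$, then $u$ is crowded. If $u'\ne u$, then $v$ is exposed for $(u,\boldsymbol z)$.

For a causal channel, $\boldsymbol z$ is a function of $\boldsymbol g(u)$ and the channel's coins. Hence $v$ is uniform and independent of $(u,\boldsymbol z)$. Every admissible channel $W$ therefore satisfies

$$p_e(W,f,\phi)\le\frac{1+k}{n}.$$

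A channel with positive delay is also causal, so the same code serves for every delay. Combined with Theorem 2, this proves our last result.

**Theorem 4.** *In both models,*

$$F(p,R_{\mathrm{GV}})\le C_{\det}(p)\le F(p,R^*).$$

*The same bounds hold for every delay $\Delta_n=o(n)$. If the GV bound is asymptotically tight, that is, if $R^*=R_{\mathrm{GV}}$, then the deterministic capacity equals $F(p,R_{\mathrm{GV}})$ for all such delays.*

**Remark 4.** For erasures and $\alpha\le1-2p$, the expression in (6) with $\rho=R_{\mathrm{GV}}$ equals $1-p+2p(\delta-h(\delta))$, where $\delta=\frac12-\frac\alpha{2p}$. It is convex, with unconstrained minimum at $\delta=1/3$. Thus

$$F(p,R_{\mathrm{GV}})=\begin{cases}1-(2\log3-1)\,p, & 0<p\le\frac37,\\[4pt] 2p\Big[1-h\Big(\dfrac{3p-1}{2p}\Big)\Big], & \frac37\le p<\frac12,\end{cases}$$

and $2\log3-1<2.17$.

**Remark 5.** In both models, $F(p,R_{\mathrm{GV}})$ strictly exceeds the GV rate $1-h(cp)$ for every $p$, which extends the result of [8] to the whole range. Indeed, $\Gamma(q)\ge1-h(cq/2)$ for $q\le1/c$. By concavity of $h$, the expression in (6) is then at least $1-h(cp-c\alpha/2)$, which exceeds $1-h(cp)$ for $\alpha>0$. At $\alpha=0$ the expression equals $1-\lambda$, which exceeds $1-h(\lambda/2)=1-h(cp)$.

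Table I illustrates the bounds. The upper bounds use (5), with $\alpha=1/32$, $0.02$ and $0.05$, respectively.

**Table I.** Rates in bits per channel use.

| Model | $p$ | GV rate | Lower bound on $C_{\det}$ | Upper bound on $C_{\det}$ | $C(p)$ |
|---|---|---|---|---|---|
| Erasures | $1/4$ | $0.189$ | $0.457$ | $0.488$ | $0.500$ |
| Erasures | $0.49$ | $0.00029$ | $0.00117$ | $0.0052$ | $0.020$ |
| Bit flips | $1/8$ | $0.189$ | $0.321$ | $0.391$ | $0.440$ |

## Appendix: Proof of Lemma 1

Draw all words $\boldsymbol g(u)$ and $\boldsymbol s(u,v)$ independently and uniformly. We use the standard fact that a uniform word of length $\ell$ lies within distance $\delta\ell$ of a fixed word with probability at most $2^{-\ell R_{\mathrm{GV}}(\delta)}$, for $\delta\le\frac12$.

For an output word $\boldsymbol z$ of length $t$ and an integer $0\le a\le pn$, let $L_a(\boldsymbol z)$ be the number of indices $u$ with $w(\boldsymbol g(u),\boldsymbol z)\le a$. In both models this is a binomial random variable with mean at most

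$$\mu_a\triangleq U\,2^{-t\Gamma(a/t)}.$$

Hence $\mathbb E\big[2^{L_a(\boldsymbol z)}\big]\le\exp(\mu_a)\le4^{\mu_a}$. By Markov's inequality, $L_a(\boldsymbol z)>2\mu_a+2n$ with probability at most $4^{-n}$. There are at most $(n+1)3^n$ pairs $(a,\boldsymbol z)$, so for large $n$ we can fix $\boldsymbol g$ such that

$$L_a(\boldsymbol z)\le2\mu_a+2n\qquad\text{for all }a,\boldsymbol z. \tag{18}$$

Now fix $(u,\boldsymbol z)$ and condition on all suffixes $\boldsymbol s(u',v')$ with $u'\ne u$. Whether $v$ is exposed then depends only on $\boldsymbol s(u,v)$, so these events are conditionally independent for different $v$. By a union bound, (17) and (18), each has probability at most

$$\sum_{a=0}^{\lfloor pn\rfloor}n\,(2\mu_a+2n)\,2^{-\ell R_{\mathrm{GV}}(\delta_a)}\ \le\ n(n+1)(4+2n)\,2^{-2\beta n}\ \le\ 2^{-\beta n}$$

for large $n$. The probability that at least $k$ indices are exposed is therefore at most $n^k2^{-k\beta n}\le n^k16^{-n}$. Since $R<1$, there are at most $6^n$ pairs $(u,\boldsymbol z)$. With probability tending to one, every pair thus has fewer than $k$ exposed indices.

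Finally, $cpn=\delta_0\ell$. By (17), a given $u$ is crowded with probability at most $n^22^{-2\beta n}$. By Markov's inequality, more than $U/n$ indices are crowded with probability at most $n^32^{-2\beta n}$, which tends to zero. Hence some choice of $\boldsymbol s$ has both properties. ∎

## References

[1] I. Csiszár and P. Narayan, "The capacity of the arbitrarily varying channel revisited: Positivity, constraints," *IEEE Trans. Inf. Theory*, vol. 34, no. 2, 1988.

[2] M. Langberg, S. Jaggi, and B. K. Dey, "Binary causal-adversary channels," in *Proc. IEEE Int. Symp. Inf. Theory*, 2009.

[3] B. K. Dey, S. Jaggi, M. Langberg, and A. D. Sarwate, "Upper bounds on the capacity of binary channels with causal adversaries," *IEEE Trans. Inf. Theory*, vol. 59, no. 6, 2013.

[4] R. Bassily and A. Smith, "Causal erasure channels," in *Proc. ACM-SIAM Symp. Discrete Algorithms*, 2014.

[5] Z. Chen, S. Jaggi, and M. Langberg, "A characterization of the capacity of online (causal) binary channels," in *Proc. ACM Symp. Theory Comput.*, 2015.

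[6] Y. Zhang, S. Jaggi, M. Langberg, and A. D. Sarwate, "The capacity of causal adversarial channels," in *Proc. IEEE Int. Symp. Inf. Theory*, 2022.

[7] B. K. Dey, S. Jaggi, M. Langberg, A. D. Sarwate, and Y. Zhang, "Codes for adversaries: Between worst-case and average-case jamming," *Found. Trends Commun. Inf. Theory*, vol. 21, 2024.

[8] I. Haviv and M. Langberg, "Beating the Gilbert–Varshamov bound for online channels," in *Proc. IEEE Int. Symp. Inf. Theory*, 2011.

[9] B. K. Dey, S. Jaggi, M. Langberg, and A. D. Sarwate, "A bit of delay is sufficient and stochastic encoding is necessary to overcome online adversarial erasures," in *Proc. IEEE Int. Symp. Inf. Theory*, 2016.

[10] S. A. Moeini, M. Dalai, and A. Guillén i Fàbregas, "The expurgated error exponent is not universally achievable," arXiv preprint, Mar. 2026.

[11] D. Blackwell, L. Breiman, and A. J. Thomasian, "The capacities of certain channel classes under random coding," *Ann. Math. Statist.*, vol. 31, no. 3, 1960.

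[12] T. Laihonen and S. Litsyn, "On upper bounds for minimum distance and covering radius of non-binary codes," *Des. Codes Cryptogr.*, vol. 14, 1998.

[13] F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes*. North-Holland, 1977.

[14] R. J. McEliece, E. R. Rodemich, H. Rumsey, and L. R. Welch, "New upper bounds on the rate of a code via the Delsarte–MacWilliams inequalities," *IEEE Trans. Inf. Theory*, vol. 23, no. 2, 1977.
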